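\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Standing Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Lipschitz Constants, Preimages, and Entropy]{Lipschitz Constants, Preimages, and Entropy for Continuous Interval Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How small can the Lipschitz constant of an interval map be made by a change of coordinates? Bobok and Roth answered this question for piecewise monotone maps, for $C^\infty$ maps, and for mixing maps with a countable Markov partition. We answer it for all continuous maps, by a formula involving only the number of iterated preimages of points. We then prove that for every locally eventually onto map the infimum of Lipschitz constants is the exponential of the topological entropy. In particular, such a map is conjugate to a Lipschitz map if and only if its entropy is finite. Two examples show that this is sharp: the infimum need not be attained, and a mixing map of finite entropy need not have any Lipschitz conjugate.
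\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A surjective interval map $f:[0,1]\to[0,1]$ with topological entropy $h(f)$ has no Lipschitz constant below $\exp h(f)$. Several constructions aim to reach this bound. They produce
\begin{itemize}
\item a conjugate map of constant slope $\pm\exp h(f)$,\\ \strut\hfill -- Parry~\cite{P}, if $f$ is transitive and piecewise monotone,
\item a monotone factor of constant slope $\pm\exp h(f)$,\\ \strut\hfill -- Milnor and Thurston~\cite{MT}, if $f$ is piecewise monotone and $h(f)>0$,
\item a monotone extension with Lipschitz constant $\exp h(f)$,\\ \strut\hfill -- Bobok~\cite{B}, if $f$ is mixing, $h(f)<\infty$, and $0,1\in f((0,1))$.
\end{itemize}
Only the last of these allows arbitrary oscillation of $f$, and it does so by permitting points to be blown up into intervals. To measure what is possible with a true conjugacy, Bobok and Roth~\cite{BR} introduced the invariant
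\begin{equation*}
\Lambda(f)=\inf\{\lambda>0 : f \text{ is conjugate to a $\lambda$-Lipschitz map of }[0,1]\},
\end{equation*}
where $\inf\emptyset=\infty$. They showed that $\Lambda(f)=\exp h(f)$ for piecewise monotone and for $C^\infty$ maps, apart from those which contract the interval to a point. Their main results concern mixing maps with a countable Markov partition. For these maps $\Lambda(f)$ is the growth rate
\begin{equation}\label{betaintro}
\beta(y)=\limsup_{n\to\infty}\sqrt[n]{\#f^{-n}(y)}
\end{equation}
at any point $y$ where the partition does not accumulate~\cite[Theorem 4.17]{BR}. It equals $\exp h(f)$ if the map is also locally eventually onto (leo)~\cite[Theorem 4.15]{BR}, but otherwise it may be larger. The method was later carried over to tame graphs~\cite{BBPRV}, again with a countable Markov partition.

We remove the Markov partition from both results. For \emph{every} continuous interval map,\footnote{If $f$ is not surjective, \eqref{betaintro} needs the convention that $\beta(y)=\infty$ as soon as one of the sets $f^{-n}(y)$ is infinite; see Definition~\ref{def:beta}.} Theorem~\ref{th:formula} gives
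\begin{equation*}
\Lambda(f)=\inf\{\lambda>0 : \text{each interval has uncountably many $y$ with }\beta(y)\leq\lambda\}.
\end{equation*}
For \emph{every} leo map, our main result, Theorem~\ref{th:leo}, gives
\begin{equation*}
\Lambda(f)=\exp h(f)=\inf_{y\in[0,1]}\beta(y).
\end{equation*}
No monotonicity or regularity is assumed, so part of the assertion is that finite entropy forces the existence of a Lipschitz conjugate. The equality $\Lambda(f)=\exp h(f)$ follows also for all transitive $C^1$ maps (Corollary~\ref{cor:c1}).

Two stronger statements suggest themselves, and both are false. One would like to attain the infimum, as Parry does, but Example~\ref{ex:notattained} is a leo map of finite entropy for which this is impossible. One would also like to read off $\Lambda(f)$ from a single well-chosen interior point whenever $f$ is mixing, as in the Markov case. Example~\ref{ex:mixing} is a mixing map of finite entropy with $\beta<\infty$ on a dense set and $\Lambda(f)=\infty$.

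Two earlier theorems on preimages are close to ours. Misiurewicz and Rodrigues~\cite{MR} proved that $\beta\equiv\exp h(f)$ for mixing piecewise monotone maps. Bobok~\cite{Bo05} proved that $h(f)\geq\log m$ if every point has at least two preimages and all but countably many have at least $m$; see also~\cite{BN}. Applied to the iterates of a leo map, Bobok's theorem gives for each large $n$ an uncountable set of points with few preimages of order $n$. What we need is one uncountable set that serves for all $n$.

\section{Preliminary observations}\label{sec:prelim}

Put $I=[0,1]$. An \emph{interval map} is a continuous map $f:I\to I$. Intervals are nondegenerate, $|J|$ is the length of $J$, and neighborhoods are taken relative to $I$. Finite sets count as countable.

The map $f$ is \emph{transitive} if for all intervals $J,K$ we have $f^n(J)\cap K\neq\emptyset$ for some $n\geq1$, and \emph{mixing} if this holds for all large $n$. It is \emph{leo} if for each interval $J$ we have $f^n(J)=I$ for some $n$. Leo maps are mixing, and transitive maps are surjective. We use the following classical facts, in which $\Var$ denotes total variation.

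\begin{proposition}\label{prop:classical}
Let $f$ be an interval map.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{it:lip} \textnormal{\cite{KH}} If $f$ is $\lambda$-Lipschitz, then $h(f)\leq\max\{0,\log\lambda\}$. Hence $\Lambda(f)\geq\exp h(f)$ when $f$ is surjective.
\item\label{it:horse} \textnormal{(Misiurewicz; see~\cite[Chapter 4]{Ru})} The entropy $h(f)$ is the supremum of the numbers $\frac1n\log s$ for which there are $s$ pairwise disjoint closed intervals such that the $f^n$-image of each one contains them all.
\item\label{it:banach} \textnormal{(Banach~\cite{Ba})} The function $y\mapsto\#f^{-1}(y)$ is Borel, and its integral over $I$ is $\Var f$.
\end{enumerate}
\end{proposition}

\begin{definition}\label{def:beta}
For $y\in I$ and $\lambda>0$ put
\begin{equation*}
G_\lambda(y)=\sum_{n=0}^\infty\frac{\#f^{-n}(y)}{\lambda^n},\qquad \beta(y)=\inf\{\lambda>0 : G_\lambda(y)<\infty\}.
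\end{equation*}
We call $\beta(y)$ the \emph{growth rate of preimages} of $y$, and write $\beta_f$ when the map must be named.
\end{definition}

If all the sets $f^{-n}(y)$ are finite, this agrees with~\eqref{betaintro}. If $f$ is surjective, then $\#f^{-n}(y)$ is nondecreasing in $n$ and~\eqref{betaintro} holds for every $y$. For a conjugate map $g=\psi\circ f\circ\psi^{-1}$ we have $\#g^{-n}(\psi(y))=\#f^{-n}(y)$, so $\beta_g\circ\psi=\beta_f$.

\begin{lemma}\label{lem:basic}
Let $f$ be an interval map.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{it:mono} $\beta(x)\leq\beta(f(x))$ for all $x\in I$.
\item\label{it:cofinite} If $f$ is transitive and $J$ is an interval, then $\bigcup_{n\geq0}f^n(J)$ omits only finitely many points of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion $f^{-n}(x)\subset f^{-(n+1)}(f(x))$ gives $G_\lambda(x)\leq\lambda G_\lambda(f(x))$, and~\ref{it:mono} follows. For~\ref{it:cofinite}, take $q\geq1$ with $f^q(J)\cap J\neq\emptyset$. The $q$ sets $\bigcup_{k\geq0}f^{kq+i}(J)$, $0\leq i<q$, are connected, and their union is dense.
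\end{proof}

\section{How growth rate of preimages determines the infimum}\label{sec:formula}

The theorem of this section has no hypothesis beyond continuity.

\begin{theorem}\label{th:formula}
For every interval map $f$, the number $\Lambda(f)$ is the infimum of those $\lambda>0$ for which the set $\{y:\beta(y)\leq\lambda\}$ has uncountable intersection with every interval.
\end{theorem}

\begin{corollary}\label{cor:transitive}
If $f$ is transitive, then
\begin{equation*}
\Lambda(f)=\inf\{\lambda>0 : \beta(y)\leq\lambda\text{ for uncountably many }y\in I\}.
\end{equation*}
\end{corollary}

\begin{corollary}\label{cor:constant}
If $\beta$ takes a constant value $b$ outside a countable set, then $\Lambda(f)=b$.
\end{corollary}

\begin{proof}[Proof of corollaries]
Let $f$ be transitive, let $\{\beta\leq\lambda\}$ be uncountable, and let $J$ be an interval. By Lemma~\ref{lem:basic}\ref{it:cofinite}, some $f^n(J)$ contains uncountably many points of $\{\beta\leq\lambda\}$. Their $f^n$-preimages in $J$ lie in $\{\beta\leq\lambda\}$ by Lemma~\ref{lem:basic}\ref{it:mono}. This proves the first corollary. The second is immediate from the theorem.
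\end{proof}

For a mixing map with a countable Markov partition, $\beta$ is constant off the accumulation set of the partition~\cite[Theorem 4.9]{BR}. So Corollary~\ref{cor:constant} contains the characterization~\cite[Theorem 4.17]{BR}.

The proof of the theorem changes coordinates twice. The first change puts all the length on points with few preimages; for a single function this device goes back to Bary's work on superpositions~\cite{Bary}. The second change is the series of variations from~\cite[Theorem 3.4]{BR}.

\begin{proof}[Proof of Theorem~\ref{th:formula}]
Suppose that a conjugate $g$ of $f$ is $\lambda$-Lipschitz. By Proposition~\ref{prop:classical}\ref{it:banach}, for each $\theta>\lambda$,
\begin{equation*}
\int_0^1\sum_{n=0}^\infty\frac{\#g^{-n}(y)}{\theta^n}\,dy=\sum_{n=0}^\infty\frac{\Var g^n}{\theta^n}\leq\sum_{n=0}^\infty\Big(\frac\lambda\theta\Big)^n<\infty.
\end{equation*}
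Thus $\beta_g\leq\lambda$ almost everywhere, and $\{\beta_f\leq\lambda\}$ is uncountable in every interval.

Conversely, suppose that $\{\beta_f\leq\lambda\}$ is uncountable in every interval, and fix $\theta>\lambda$. List the intervals with rational endpoints as $J_1,J_2,\ldots$. For each $k$ there is $M_k\geq1$ such that the Borel set $J_k\cap\{G_\theta\leq M_k\}$ is uncountable. This set contains a Cantor set~\cite[Theorem 13.6]{Ke}, and so it carries a nonatomic probability measure $\mu_k$. Normalize $\sum_k2^{-k}M_k^{-1}\mu_k$ to a probability measure $\mu$. Then $\mu$ is nonatomic, it has full support, and $\int G_\theta\,d\mu<\infty$.

The function $\psi(x)=\mu([0,x])$ is a homeomorphism of $I$ carrying $\mu$ to Lebesgue measure. For $g=\psi\circ f\circ\psi^{-1}$, Banach's formula gives
\begin{equation*}
\sum_{n=0}^\infty\theta^{-n}\Var g^n=\int G_\theta\,d\mu<\infty.
\end{equation*}
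Hence $\phi(x)=\sum_{n\geq0}\theta^{-n}\Var g^n|_{[0,x]}$ is a uniformly convergent series of continuous nondecreasing functions. Its first term is $x$, so $\phi$ is a homeomorphism onto $[0,\phi(1)]$. For $x<y$,
\begin{align*}
|\phi(g(y))-\phi(g(x))|&\leq\sum_{n=0}^\infty\theta^{-n}\Var g^n|_{g([x,y])}\\
&\leq\sum_{n=0}^\infty\theta^{-n}\Var g^{n+1}|_{[x,y]}\leq\theta\,(\phi(y)-\phi(x)).
\end{align*}
So $\phi\circ g\circ\phi^{-1}$ is $\theta$-Lipschitz. After a linear rescaling we get $\Lambda(f)\leq\theta$.
\end{proof}

\section{Locally Eventually Onto Maps}\label{sec:leo}

To bound $\Lambda(f)$ by means of the entropy, we must now find uncountably many points with few preimages. We first find one such point, and then show that one point forces uncountably many.

\begin{assumption}
Until the end of Section~\ref{subsec:many}, $f$ is a leo map.
\end{assumption}

In particular, no iterate of $f$ is constant on an interval.

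\subsection{Open Preimages}\label{subsec:open}

The function $\#f^{-n}(y)$ need not be semicontinuous. It becomes so when we discard the preimages at which the graph only touches the level $y$.

\begin{definition}
Let $O_n(y)$ be the set of points $x\in f^{-n}(y)$ such that $f^n$ maps every neighborhood of $x$ onto a neighborhood of $y$. Put $N_n(y)=\#O_n(y)$. For $\lambda,M\geq1$ let
\begin{equation*}
E(\lambda,M)=\{y\in I : N_n(y)\leq M\lambda^n\text{ for all }n\geq0\}.
\end{equation*}
\end{definition}

\begin{lemma}\label{lem:open}
Let $n,m\geq0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{it:exists} If $J$ is a closed interval and $f^n(J)$ is a neighborhood of $y$, then $J$ meets $O_n(y)$. In particular, $N_n(y)\geq1$ for all $y$.
\item\label{it:lsc} For a positive integer $s$, we have $N_n(y)\geq s$ if and only if there are $s$ pairwise disjoint closed intervals whose $f^n$-images are neighborhoods of $y$. Consequently each set $E(\lambda,M)$ is compact.
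\item\label{it:chain} $\sum_{x\in O_n(y)}N_m(x)\leq N_{n+m}(y)$ for all $y$.
\item\label{it:countable} $N_n(y)=\#f^{-n}(y)$ for all $y$ outside a countable set.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:exists} If $y\in\{0,1\}$, every interval containing $y$ is a neighborhood of $y$, so $O_n(y)=f^{-n}(y)$. Otherwise take $a,b\in J$ with $f^n(a)<y<f^n(b)$, say with $a<b$, and put $x=\inf\{t\in[a,b]:f^n(t)>y\}$. Then $f^n(x)=y$, and values above $y$ occur arbitrarily near $x$. On $[a,x]$ we have $f^n\leq y$, and $f^n$ is constant on no interval, so values below $y$ also occur arbitrarily near $x$. Thus $x\in O_n(y)$.

\ref{it:lsc} For one direction take small closed neighborhoods of $s$ points of $O_n(y)$; for the other use~\ref{it:exists}. It follows that $\{N_n\geq s\}$ is open.

\ref{it:chain} The sets $O_m(x)$, $x\in O_n(y)$, are pairwise disjoint subsets of $O_{n+m}(y)$.

\ref{it:countable} If $f^{-n}(y)\neq O_n(y)$, then $y$ is an endpoint of $f^n(V)$ for some closed interval $V$ with rational endpoints.
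\end{proof}

\subsection{One Point with Few Preimages}\label{subsec:one}

The next proposition is a pointwise relative of Bobok's extension theorem~\cite{B}. We prove it directly. Recall that if a continuous image of a closed interval contains a closed interval $J$, then some closed subinterval is mapped exactly onto $J$.

\begin{proposition}\label{prop:one}
If $\lambda>\exp h(f)$, then $E(\lambda,1)\neq\emptyset$.
\end{proposition}

\begin{proof}
Suppose not. Then every $y$ satisfies $N_n(y)>\lambda^n$ for some $n\geq1$. By Lemma~\ref{lem:open}\ref{it:lsc}, $y$ has an open neighborhood contained in the $f^n$-image of each of more than $\lambda^n$ disjoint closed intervals. Passing to a finite subcover and its Lebesgue number, we obtain $\delta>0$ and $n_*\geq1$ with the following property.
\begin{itemize}
\item[$(*)$] For each closed interval $J$ with $|J|<\delta$, there are $n\in\{1,\ldots,n_*\}$ and more than $\lambda^n$ pairwise disjoint closed intervals, each mapped by $f^n$ onto $J$.
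\end{itemize}

There is a finite family of intervals such that every interval of length at least $\delta$ contains one of them. For each member $K$ of this family, the images $f^n(K)$ are nondegenerate and eventually equal to $I$. Therefore
\begin{equation*}
\eta:=\inf\{|f^n(J)| : |J|\geq\delta,\ n\geq0\}>0.
\end{equation*}
Fix a closed interval $U$ with $|U|<\eta$. Call a closed interval $J$ a \emph{pullback} if $f^n(J)=U$ for some $n\geq0$. Every pullback has length less than $\delta$.

We claim that for each $t\geq0$ and each pullback $J$, there are at least $\lambda^{t-n_*}$ pairwise disjoint closed intervals mapped by $f^t$ onto $J$. For $t\leq n_*$ this follows from surjectivity. For $t>n_*$ we use induction. Apply $(*)$ to $J$. It gives more than $\lambda^n$ disjoint pullbacks, and each of them is the $f^{t-n}$-image of each of at least $\lambda^{t-n-n_*}$ disjoint closed intervals. Intervals with disjoint images are disjoint, so the claim follows.

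Now take $J=U$ and choose $l$ with $f^l(U)=I$. Then $f^{t+l}$ maps at least $\lambda^{t-n_*}$ disjoint closed intervals onto $I$. By Proposition~\ref{prop:classical}\ref{it:horse}, $h(f)\geq\frac{t-n_*}{t+l}\log\lambda$ for all $t\geq 1$. This contradicts $\lambda>\exp h(f)$.
\end{proof}

\subsection{Uncountably Many Points with Few Preimages}\label{subsec:many}

Taking preimages of one good point produces only countably many good points. To get more, we show that as long as the sets $E(\lambda,M)$ are countable, every increase of $\lambda$ raises their Cantor--Bendixson rank. A decreasing sequence of values of $\lambda$ would then give a decreasing sequence of ordinals.

For a compact set $A\subset I$ put $A^{(0)}=A$, let $A^{(\alpha+1)}$ be the set of accumulation points of $A^{(\alpha)}$, and take intersections at limit ordinals. If $A$ is countable and nonempty, there is a largest ordinal $\alpha$ with $A^{(\alpha)}\neq\emptyset$; see~\cite[Section 6]{Ke}. We denote it by $\rank A$.

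\begin{lemma}\label{lem:derived}
Let $A,B\subset I$ be compact and let $S$ be a finite set of nonnegative integers. If $B\subset\bigcup_{n\in S}f^n(A)$, then $B^{(\alpha)}\subset\bigcup_{n\in S}f^n(A^{(\alpha)})$ for every ordinal $\alpha$.
\end{lemma}

\begin{proof}
We use transfinite induction. Let $y\in B^{(\alpha+1)}$, so that $y=\lim y_i$ with $y_i\in B^{(\alpha)}\setminus\{y\}$. Along a subsequence, $y_i=f^n(x_i)$ for one fixed $n\in S$, where the points $x_i\in A^{(\alpha)}$ converge to some $x$. Since $f^n(x)=y\neq y_i$, we have $x_i\neq x$. Hence $x\in A^{(\alpha+1)}$.

If $\alpha$ is a limit ordinal and $y\in B^{(\alpha)}$, then the compact sets $A^{(\gamma)}\cap\bigcup_{n\in S}f^{-n}(y)$, $\gamma<\alpha$, are nonempty and nested. So they have a common point.
\end{proof}

The next lemma selects a good time, much as in Pliss's lemma~\cite{Pl}. What matters is that $C$ does not depend on $M$ or $n_0$.

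\begin{lemma}\label{lem:uniform}
Let $1\leq\kappa<\lambda$. There is a constant $C=C(\kappa,\lambda)$ such that for all $M\geq1$ and $n_0\geq0$ there is $n_1$ with
\begin{equation*}
E(\kappa,M)\subset\bigcup_{n=n_0}^{n_1}f^n\big(E(\lambda,C)\big).
\end{equation*}
\end{lemma}

\begin{proof}
Put $\theta=\sqrt{\kappa\lambda}$ and $C=(1-\theta/\lambda)^{-1}$. Let $y\in E(\kappa,M)$. The positive numbers $\theta^{-n}N_n(y)$ tend to zero, so we may choose $n\geq n_0$ at which they attain their maximum over $n\geq n_0$. Then
\begin{equation*}
\theta^{-n_0}\leq\theta^{-n}N_n(y)\leq M(\kappa/\theta)^n,
\end{equation*}
which bounds $n$ by a number $n_1$ independent of $y$. By maximality, $N_{n+m}(y)\leq\theta^mN_n(y)$ for all $m\geq0$. Lemma~\ref{lem:open}\ref{it:chain} now gives
\begin{equation*}
\sum_{x\in O_n(y)}\ \sum_{m=0}^\infty\frac{N_m(x)}{\lambda^m}\leq\sum_{m=0}^\infty\frac{N_{n+m}(y)}{\lambda^m}\leq C\,N_n(y).
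\end{equation*}
The outer sum has $N_n(y)\geq1$ terms, so one of them is at most $C$. The corresponding point $x$ lies in $E(\lambda,C)$, and $f^n(x)=y$.
\end{proof}

\begin{proposition}\label{prop:many}
Let $1\leq\kappa<\lambda$. If $E(\kappa,M)\neq\emptyset$ for some $M$, then $E(\lambda,C)$ is uncountable for some $C$.
\end{proposition}

\begin{proof}
Choose $\lambda=\lambda_1>\lambda_2>\cdots>\kappa$, and put
\begin{equation*}
C_j=C(\lambda_{j+1},\lambda_j),\qquad A_j=E(\lambda_j,C_j).
\end{equation*}
Since $E(\lambda_{j+1},M)\supset E(\kappa,M)$, Lemma~\ref{lem:uniform} shows that each $A_j$ is nonempty. It also shows that $A_{j+1}$ is covered by finitely many images of $A_j$. Suppose that $A_1$ is countable. Then every $A_j$ is countable. We will prove that $\rank A_j>\rank A_{j+1}$ for all $j$, which is impossible.

Fix $j$, let $\alpha=\rank A_{j+1}$, and take $y\in A_{j+1}^{(\alpha)}$. We first replace $y$ by a nonperiodic point. At most one periodic orbit passes through $y$. Choose a closed interval $J$ disjoint from that orbit, if it exists, and choose $k$ with $f^k(J)=I$. By Lemma~\ref{lem:open}\ref{it:exists} and~\ref{it:chain}, each $z\in A_{j+1}$ has an $f^k$-preimage $z'\in J$ with $N_m(z')\leq N_{k+m}(z)$ for all $m$. Hence
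\begin{equation*}
A_{j+1}\subset f^k(B),\qquad\text{where } B=J\cap E\big(\lambda_{j+1},\,C_{j+1}\lambda_{j+1}^k\big).
\end{equation*}
By Lemma~\ref{lem:derived} there is $x\in B^{(\alpha)}$ with $f^k(x)=y$. By the choice of $J$, the point $x$ is not periodic.

For every $n_0$, Lemma~\ref{lem:uniform} gives $n_1$ with $B\subset\bigcup_{n=n_0}^{n_1}f^n(A_j)$. Applying Lemma~\ref{lem:derived} again, we see that $x\in f^n(A_j^{(\alpha)})$ for infinitely many $n$. No orbit visits a nonperiodic point twice. Therefore the compact set $A_j^{(\alpha)}$ is infinite, and $A_j^{(\alpha+1)}\neq\emptyset$.
\end{proof}

\subsection{The Infimum and the Entropy}\label{subsec:main}

We can now prove the main result. Infinite values are allowed.

\begin{theorem}\label{th:leo}
For every leo interval map $f$,
\begin{equation*}
\Lambda(f)=\exp h(f)=\inf_{y\in I}\beta(y).
\end{equation*}
In particular, $f$ is conjugate to a Lipschitz map if and only if $h(f)<\infty$.
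\end{theorem}

\begin{proof}
Write $b=\inf\beta$. Proposition~\ref{prop:classical}\ref{it:lip} and Theorem~\ref{th:formula} give
\begin{equation*}
\Lambda(f)\geq\max\{\exp h(f),b\}.
\end{equation*}
Let $\lambda>\kappa>\min\{\exp h(f),b\}$; note that $\kappa>1$. Then some $E(\kappa,M)$ is nonempty. This is Proposition~\ref{prop:one} if $\kappa>\exp h(f)$, and it follows from $N_n(y)\leq\#f^{-n}(y)$ if $\kappa>b$. By Proposition~\ref{prop:many}, some $E(\lambda,C)$ is uncountable. By Lemma~\ref{lem:open}\ref{it:countable}, all but countably many of its points satisfy $\beta\leq\lambda$. Corollary~\ref{cor:transitive} gives $\Lambda(f)\leq\lambda$. Thus $\Lambda(f)\leq\min\{\exp h(f),b\}$.
\end{proof}

\begin{corollary}\label{cor:c1}
If $f$ is transitive and $C^1$, then $\Lambda(f)=\exp h(f)$.
\end{corollary}

\begin{proof}
We use two known facts, both found in~\cite[Chapter 2]{Ru}. First, a mixing $C^1$ interval map is leo; the proof of~\cite[Corollary 4.16]{BR} also shows this, as it does not use the Markov partition. Second, if $f$ is transitive but not mixing, then $f$ interchanges two intervals $[0,c]$ and $[c,1]$, and $g=f^2|_{[0,c]}$ is mixing.

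The first fact settles the mixing case. In the other case $g$ is leo, and $h(g)\leq2h(f)$. For $y<c$ we have $f^{-2n}(y)=g^{-n}(y)$, and so $\beta_f(y)^2=\beta_g(y)$. If $\lambda>\exp h(f)$, then $\lambda^2>\Lambda(g)$ by Theorem~\ref{th:leo}. Hence uncountably many $y$ satisfy $\beta_f(y)\leq\lambda$, and $\Lambda(f)\leq\lambda$ by Corollary~\ref{cor:transitive}. The opposite inequality is Proposition~\ref{prop:classical}\ref{it:lip}.
\end{proof}

\begin{remark}
Roth and Roth~\cite{RR} consider the infimum, over all compatible metrics, of the Hausdorff dimension times $\log^+$ of the Lipschitz constant. They ask whether it can exceed the entropy for an interval map. It lies between $h(f)$ and $\log^+\Lambda(f)$, so the answer is no for leo maps and for transitive $C^1$ maps. We do not settle their question in general.
\end{remark}

\subsection{Two Examples}\label{subsec:ex}

Our proof uses a strict increase of $\lambda$ in an essential way. The first example shows that the loss cannot be avoided.

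\begin{example}\label{ex:notattained}
\emph{For every odd integer $\lambda\geq321$ there is a leo map $f$ with $h(f)=\log\lambda$ which is not conjugate to a $\lambda$-Lipschitz map.}

Let $T(x)=1-|2x-1|$ be the tent map, and let $H=[\frac12,1]$. A \emph{dyadic interval of level $\ell$} is an interval $K=[i2^{-\ell},(i+1)2^{-\ell}]\subset I$ with $i$ an integer. It is mapped affinely onto $I$ by $T^\ell$. Define its \emph{weight} by
\begin{equation*}
\wt(K)=\#\{0\leq i<\ell : T^i(K)\subset H\}.
\end{equation*}
Consider the maximal dyadic intervals of weight $7$ in $H$. In the coding by itineraries of $T$, they are the words in $L,R$ which begin and end with $R$ and contain $R$ exactly seven times. They have disjoint interiors, and they cover all points of $H$ that are not dyadic rationals. Each level $\ell\geq7$ contains finitely many of them, and at least one. List them as $U_0,U_1,\ldots$ in order of nondecreasing level $\ell_k$. Then $7\leq\ell_k\leq k+7$.

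For $k\geq0$, cut $H_k=2^{-k}H$ into dyadic intervals of level $k+\ell_k$, called \emph{tiles}. Each $H_k$ has at least two tiles. One of them is $U_k^*=2^{-k}U_k$, which has weight $7$. We define a sequence $a_j\to0$ as follows. Its terms $a_0,\ldots,a_9$ are $0,1,0,1,\ldots,0,1$. From $a_9=1$ it walks down through the tiles of $H_0,H_1,\ldots$, crossing one tile per step. The only exception is that it crosses $U_k^*$ back and forth, $\lambda^{k+1}$ times in all, before going on. (This number is odd.) Put
\begin{equation*}
f(1-2^{-j})=a_j\quad(j\geq0),\qquad f(1)=0,
\end{equation*}
and let $f$ be affine on each $L_j=[1-2^{-j},1-2^{-j-1}]$. Then $f$ is continuous and $f(x)=2x$ on $L_0=[0,\frac12]$. We call $L_j$ \emph{special} if $f(L_j)$ is one of the tiles $U_k^*$.

\emph{The map is leo.} If $f(L_j)$ is a tile of $H_k$, then $j\geq9+2k$, so the slope on $L_j$ has modulus $2^{j+1-k-\ell_k}\geq8$. Thus $|f'|$ is $2$ on $L_0$, it is $4$ on $L_1$, and it is at least $8$ on all other $L_j$. Let $J$ be a closed interval. If $J$ contains $L_0$ or $L_1$, then $f(J)=I$. If the first $L_j$ contained in $J$ has $j\geq2$, then $|J|\leq4|L_j|$, and so $|f(J)|\geq2|J|$. If $J$ contains no $L_j$, then it lies in some $L_j\cup L_{j+1}$, and
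\begin{equation*}
|f(J)|\geq\max\{2|J\cap L_j|,\,4|J\cap L_{j+1}|\}\geq\tfrac43|J|.
\end{equation*}
So some iterate of $J$ equals $I$.

\emph{No conjugate is $\lambda$-Lipschitz.} Suppose that $\psi\circ f\circ\psi^{-1}$ is $\lambda$-Lipschitz, and write $\mu(J)=|\psi(J)|$. This defines a nonatomic measure of full support with $\mu(f(J))\leq\lambda\mu(J)$ for all intervals $J$. Each of the $\lambda^{k+1}$ special intervals with image $U_k^*$ is mapped by $f^{k+1}$ onto $U_k$. Together they therefore have measure at least $\mu(U_k)$. Summing over $k$, the special intervals have total measure at least $\sum_k\mu(U_k)=\mu(H)$. But they lie in $H\setminus L_1$, a contradiction.

\emph{The entropy is $\log\lambda$.} The last paragraph shows that $\Lambda(f)\geq\lambda$. On the other hand,
\begin{equation}\label{green}
G_\lambda(1)<\infty,
\end{equation}
as we verify in the appendix. Hence $\beta(1)\leq\lambda$, and Theorem~\ref{th:leo} gives $\Lambda(f)=\exp h(f)=\lambda$.
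\end{example}

This map satisfies the hypotheses of Bobok's theorem~\cite{B}, so it has a monotone extension with Lipschitz constant exactly $\exp h(f)$. The example shows that such an extension cannot always be replaced by a conjugacy, even for a piecewise affine leo map whose turning points accumulate at a single point.

The second example shows that ``leo'' cannot be weakened to ``mixing'' in Proposition~\ref{prop:many} or in the last sentence of Theorem~\ref{th:leo}. It also shows that uncountability is needed in Corollary~\ref{cor:transitive}, even if the endpoints of $I$ are ignored.

\begin{example}\label{ex:mixing}
\emph{There is a mixing map $f$ with $h(f)<\infty$ and $\Lambda(f)=\infty$, such that $\beta$ is bounded on a dense set.}

We build a map $F$ of $[0,\infty)$ with $F(x)\to\infty$ as $x\to\infty$. The map $f$ is obtained by adding a fixed point at infinity and identifying $[0,\infty]$ with $I$. For $j\geq1$ put
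\begin{equation*}
m_j=2j+1,\qquad n_j=j^3,\qquad B_j=[n_j,n_j+1],\qquad D_j=[n_{j+1},n_{j+1}+\tfrac12].
\end{equation*}
Call the intervals $[\frac i2,\frac{i+1}2]$, $i=0,1,\ldots$, \emph{half-cells}. Let $F_0$ be affine on each half-cell, with
\begin{equation*}
F_0(n+\tfrac12)=n+2,\qquad F_0(n)=\max\{n-1,0\}\qquad(n=0,1,\ldots),
\end{equation*}
except that $F_0(n_{j+1})=n_j$ for $j\geq1$. All slopes have modulus at least $4$, and $F_0(D_j)\supset B_j$. Each point lies in the images of at most $12$ half-cells: at most $4$ adjacent to the exceptional integers $n_{j+1}$, and at most $8$ others.

Let $S_j\subset B_j$ be a finite set containing the endpoints of $B_j$, to be chosen below. Cut each component of $B_j\setminus S_j$ into closed pieces by a two-sided sequence converging to its endpoints. Let $\zeta_j$ map each piece onto itself, fixing its endpoints, as a zigzag with $m_j$ affine laps of equal length. Let $\zeta_j$ be the identity elsewhere. Then $\zeta_j$ is continuous. Points of $B_j\setminus S_j$ have exactly $m_j$ preimages under $\zeta_j$, and all other points have one. Also $|\zeta_j(J)|\geq|J|$ for every interval $J$, as one checks piece by piece. Put $F=\zeta_j\circ F_0$ on $D_j$, and $F=F_0$ off the sets $D_j$. The map $F$ is continuous, and it has the same images of half-cells as $F_0$. In particular $F(x)\leq x+2$, so that
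\begin{equation}\label{slow}
F^t(x)<n_{j+1}\qquad\text{for }x\in B_j\text{ and }0\leq t\leq j^2.
\end{equation}

Now let $S_j$ consist of the endpoints of $B_j$ and of all $x\in B_j$ with $F^t(x)=1$ for some $0\leq t<j^2$. This is a valid recursive definition of finite sets. Indeed, by~\eqref{slow} it involves $F$ only on $[0,n_{j+1})$, where $F$ is finite-to-one and depends only on $S_1,\ldots,S_{j-1}$.

\emph{The map is mixing.} An interval containing no half-cell lies in the union of two adjacent ones, so $F$ at least doubles its length. Hence some iterate of any interval contains a half-cell, and the next iterate contains some $[n,n+1]$. Since $F([n,n+1])\supset[\max\{n-1,0\},n+2]$, all sufficiently late iterates contain any given bounded interval.

\emph{The growth rate is bounded on a dense set.} Consider a backward path $1=x_0,x_1,\ldots,x_t$ with $F(x_{i+1})=x_i$. Say that step $i$ has \emph{type $j$} if $x_i\in B_j\setminus S_j$ and $x_{i+1}\in D_j$. In that case $i\geq j^2$, by the choice of $S_j$. By~\eqref{slow}, two steps of type $j$ are more than $j^2$ apart. So the path has at most $t/j^2$ steps of type $j$.

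Give a step of type $j$ the weight $1/(12m_j)$, give every other step the weight $1/12$, and multiply weights along paths. The steps available from any one point have total weight at most $1$. Hence so do all the paths of length $t$. Each such path has weight at least $c^{-t}$, where
\begin{equation*}
c=12\prod_{j\geq1}m_j^{1/j^2}<\infty.
\end{equation*}
Therefore $\#F^{-t}(1)\leq c^t$. By Lemma~\ref{lem:basic}\ref{it:mono}, $\beta\leq c$ at all iterated preimages of $1$, and these are dense.

\emph{The entropy is finite.} Take $s$ intervals as in Proposition~\ref{prop:classical}\ref{it:horse} for the $n$th iterate. The first of them contains a point $z$ with $\beta(z)\leq c$, and $z$ has at least $s^t$ preimages of order $nt$. Thus $s^{1/n}\leq c$, and $h(f)\leq\log c$.

\emph{No conjugate is Lipschitz.} Let $y\in B_1$ lie outside the countable set $\bigcup_jF^{j-1}(S_j)$. A preimage of $y$ of order $j-1$ in $B_j$ is not in $S_j$, so it has $m_j$ preimages in $D_j\subset B_{j+1}$. By induction, $\#F^{-j}(y)\geq m_1\cdots m_j$, and so $\beta(y)=\infty$. Theorem~\ref{th:formula} gives $\Lambda(f)=\infty$.
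\end{example}

\section{Appendix}

It remains to prove~\eqref{green} for the map of Example~\ref{ex:notattained}. The idea is to attach an integer to each dyadic rational, in such a way that a backward step through a special interval lowers this integer by at least $3$, while no backward step raises it by more than $4$.

\begin{proof}
For $y\in I$ put
\begin{equation*}
\tau(y)=\#\{i\geq0 : T^i(y)>\tfrac12\}\in\{0,1,\ldots,\infty\}.
\end{equation*}
Then $\tau(y/2)=\tau(y)$, and $\tau(2^{-i})=1$ for all $i\geq0$. A $T$-orbit passes through $\frac12$ at most once. So for a dyadic interval $K$ of level $\ell$,
\begin{equation}\label{pop}
\tau(y)\geq\tau(T^\ell(y))+\wt(K)-1,\qquad y\in K.
\end{equation}

Let $j\geq1$ and $x\in L_j$, and let $\ell$ be the level of the dyadic interval $f(L_j)$. Both $T^{j+1}$ and $T^\ell\circ f$ map $L_j$ affinely onto $I$. They are therefore equal or sum to $1$, and in either case $T^{j+2}(x)=T^{\ell+1}(f(x))$. For $1\leq i<j$ we have $T^i(x)\leq2^{i-j}\leq\frac12$. So among the times $i\leq j+1$, only $0$, $j$ and $j+1$ can contribute to $\tau(x)$. Together with~\eqref{pop}, this gives
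\begin{equation}\label{push}
\tau(x)\leq3+\tau\big(T^\ell(f(x))\big)\leq\tau(f(x))+4-\wt(f(L_j)).
\end{equation}

For a function $V:H\to[0,\infty]$ define
\begin{equation*}
QV(y)=\sum_{k=0}^\infty\lambda^{-k-1}\sum_{\substack{x\in H\\ f(x)=2^{-k}y}}V(x),\qquad y\in H.
\end{equation*}
We claim that $V=2^\tau$ satisfies $QV\leq\frac34V$. Fix $y\in H$ with $\tau(y)<\infty$, and recall that $\tau(2^{-k}y)=\tau(y)$. Each point $x$ in the sum lies in some $L_j$ with $j\geq1$, and for a given $k$ each $L_j$ contains at most one such point.

For a given $k$, at most $10$ of the nonspecial intervals $L_j$, $j\geq1$, have $2^{-k}y$ in their image: the intervals $L_1,\ldots,L_8$, and at most two whose images are tiles. By~\eqref{push}, the nonspecial intervals contribute to $QV(y)$ at most
\begin{equation*}
\sum_{k=0}^\infty\lambda^{-k-1}\cdot10\cdot2^4\,V(y)=\frac{160}{\lambda-1}V(y)\leq\frac12V(y).
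\end{equation*}

A special interval contributes only if $2^{-k}y\in U_{k'}^*$ for some $k'$. In that case $\tau(2^{-k}y)\geq6$ by~\eqref{pop}, so $2^{-k}y$ is not an endpoint of $H_k$. Hence $k'=k$ and $y\in U_k$, which happens for at most two values of $k$. For each of them there are $\lambda^{k+1}$ special intervals, and~\eqref{push} gives $V(x)\leq2^{-3}V(y)$ for the corresponding points $x$. The special intervals thus contribute at most $\frac14V(y)$, and the claim is proved.

Finally, if $x\notin H$ then $x=f(x)/2$. Cut any finite backward path from $1$ at its visits to $H$. It splits into $t\geq0$ blocks, each consisting of some halvings and one step into $H$, followed by a last run of halvings. The blocks are exactly what $Q$ counts. Writing $\mathbf 1$ for the constant function, and using $\mathbf 1\leq V$, we obtain
\begin{equation*}
G_\lambda(1)\leq\Big(\sum_{k=0}^\infty\lambda^{-k}\Big)\sum_{t=0}^\infty(Q^t\mathbf 1)(1)\leq\frac{\lambda}{\lambda-1}\sum_{t=0}^\infty\Big(\frac34\Big)^tV(1)=\frac{8\lambda}{\lambda-1}.\qedhere
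\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}
S.~Banach,
Sur les lignes rectifiables et les surfaces dont l'aire est finie.
\emph{Fund. Math.} \textbf{7}~(1925), 225--236.

\bibitem{BBPRV}
A.~Barto\v{s}, J.~Bobok, P.~Pyrih, S.~Roth and B.~Vejnar,
Constant slope, entropy and horseshoes for a map on a tame graph.
arXiv:1805.01255.

\bibitem{Bary}
N.~Bary,
M\'emoire sur la repr\'esentation finie des fonctions continues.
\emph{Math. Ann.} \textbf{103}~(1930), 185--248 and 598--653.

\bibitem{B}
J.~Bobok,
On Lipschitz extension of interval maps.
\emph{Qual. Theory Dyn. Syst.} \textbf{4}~(2003), 17--30.

\bibitem{Bo05}
J.~Bobok,
The topological entropy versus level sets for interval maps (part II).
\emph{Studia Math.} \textbf{166}~(2005), 11--27.

\bibitem{BN}
J.~Bobok and Z.~Nitecki,
Topological entropy of $m$-fold maps.
\emph{Ergodic Theory Dynam. Systems} \textbf{25}~(2005), 375--401.

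\bibitem{BR}
J.~Bobok and S.~Roth,
The infimum of Lipschitz constants in the conjugacy class of an interval map.
\emph{Proc. Amer. Math. Soc.} \textbf{147}~(2019), 255--269. Statement numbers refer to arXiv:1612.06095.

\bibitem{KH}
A.~Katok and B.~Hasselblatt,
\emph{Introduction to the Modern Theory of Dynamical Systems},
Cambridge University Press, Cambridge, 1995.

\bibitem{Ke}
A.~Kechris,
\emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics~\textbf{156}, Springer, New York, 1995.

\bibitem{MT}
J.~Milnor and W.~Thurston,
On iterated maps of the interval.
In \emph{Dynamical Systems}, Lecture Notes in Math.~\textbf{1342}, Springer, Berlin, 1988, 465--563.

\bibitem{MR}
M.~Misiurewicz and A.~Rodrigues,
Counting preimages.
\emph{Ergodic Theory Dynam. Systems}, doi:10.1017/etds.2016.103.

\bibitem{P}
W.~Parry,
Symbolic dynamics and transformations of the unit interval.
\emph{Trans. Amer. Math. Soc.} \textbf{122}~(1966), 368--378.

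\bibitem{Pl}
V.~Pliss,
On a conjecture of Smale. (Russian)
\emph{Differ. Uravn.} \textbf{8}~(1972), 268--282.

\bibitem{RR}
S.~Roth and Z.~Roth,
Inequalities for entropy, Hausdorff dimension, and Lipschitz constants.
arXiv:1807.01196.

\bibitem{Ru}
S.~Ruette,
\emph{Chaos on the Interval},
University Lecture Series~\textbf{67}, Amer. Math. Soc., Providence, 2017. arXiv:1504.03001.

\end{thebibliography}
\end{document}
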